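\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A dimension-free Hex theorem\\ via waists of maps to singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every coloring of the grid $\{1,\dots,n\}^d$ with $m+1$ colors
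has a monochromatic component, for adjacency that includes diagonals, with at
least $n^{d-m}/(m+1)$ points. This is best possible up to a factor that depends
on $m$ alone. It settles the dependence on the dimension in a problem of Gromov,
for which Karasev and Matdinov had obtained bounds with constants depending
on~$d$.

For the proof we extend Gromov's Gaussian waist theorem, with its sharp
constant, from maps into $\R^m$ to maps into any compact metric space of
dimension at most~$m$. The tools are a coincidence theorem for the cyclic
group of prime order $p\ge m+4$ and a martingale with $p$-valued steps.
As a further consequence, the sharp waist inequality for the cube holds for a
single connected component of a fiber.
\end{abstract}

\section{Introduction}

The $d$-dimensional Hex theorem says that a coloring of the grid
$[n]^d=\{1,\dots,n\}^d$ with $d$ colors contains a monochromatic path between two
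opposite facets; see Gale \cite{Gale}. Here and below, two distinct points are
\emph{adjacent} if they differ by at most $1$ in every coordinate. With fewer
colors one expects larger monochromatic components, and Gromov \cite{Gromov10}
asked whether $m+1$ colors force a component whose size has order~$n^{d-m}$.

\subsection{Two colors, and fixed dimension}

For two colors, Matou\v{s}ek and P\v{r}\'iv\v{e}tiv\'y \cite{MP} found a component
with at least $n^{d-1}-d^2n^{d-2}$ points, using an isoperimetric inequality.
Karasev \cite{Karasev} and Matdinov \cite{Matdinov} then answered Gromov's
question: with $m+1$ colors there is a component of size at least
$c(d,m)\,n^{d-m}$, where $c(d,m)>0$.

These results leave open whether the constant has to decay as $d$ grows. For
$m\ge2$ we know of no earlier bound whose constant is independent of~$d$.

The continuous counterparts of such statements are waist inequalities. Gromov
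\cite{Gromov03} proved that every continuous map from a sphere, or from Gaussian
space, to $\R^m$ has a fiber whose neighborhoods are at least as large as those
of a central linear section of codimension~$m$. Detailed proofs were given by
Memarian \cite{Memarian} and Klartag \cite{Klartag17}, who also deduced the sharp
waist inequality for the cube. Karasev and Volovikov \cite{KV} extended the
spherical theorem to maps into manifolds.

None of these theorems applies to the coloring problem. A fiber of a map to
$\R^m$ may consist of many small pieces. The map that keeps the pieces apart
takes values in the nerve of the monochromatic components, an $m$-dimensional
complex which need not be a manifold.

\subsection{The dimension-free bound}

Our main result is the following.

\begin{theorem}[Dimension-free Hex theorem]\label{thm:hex}
Let $n\ge2$ and $1\le m<d$. Every coloring of $[n]^d$ with $m+1$ colors has a
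monochromatic component with at least
\[
   \frac{n^{d-m}}{m+1}
\]
points.
\end{theorem}

There are colorings in which no component has more than $m^m n^{d-m}$ points
(Example~\ref{ex:upper}). So for each fixed number of colors the answer is now
known up to a constant factor, uniformly in $n$ and~$d$. We do not determine how
the best constant depends on~$m$. For $m=1$ and $n>2d^2$ the bound of \cite{MP}
is better than ours, by a factor less than~$2$.

The proof rests on a waist theorem for singular targets. Let $\gamma=\gamma_d$ be
the standard Gaussian measure on $\R^d$, let $\gamma_E$ be the one on a linear
subspace~$E$, and let $B^d$ be the closed Euclidean unit ball. For a convex body
$K=-K$ in $\R^d$ put
\[
   \kappa_m(K)\ :=\ \inf\{\gamma_E(K\cap E):\ E\subset\R^d
   \text{ a linear subspace of dimension } m\}.
\]
In particular $\kappa_m(rB^d)=\gamma_m(rB^m)$.

\begin{theorem}[Waist theorem for singular targets]\label{thm:waist}
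Let $1\le m<d$, let $Y$ be a compact metric space of covering dimension at
most~$m$, and let $f:\R^d\to Y$ be continuous. Then there is a point $y\in Y$
such that
\[
   \gamma\big(f^{-1}(y)+K\big)\ \ge\ \kappa_m(K)
   \qquad\text{for every convex body } K=-K .
\]
\end{theorem}

For $K=rB^d$ this is the sharp bound that Gromov obtained for maps to~$\R^m$.
His proof cuts a measure in two again and again, and uses a Borsuk--Ulam theorem
to place the centers of all pieces in one fiber. Each cut supplies $m$ free
parameters, which is what it takes to make two points of $\R^m$ coincide. For two
points of an $m$-dimensional complex one may need $2m$ parameters
(Remark~\ref{rem:two}).

We branch into $p$ pieces instead, for a large prime~$p$. A branching inside an
$(m+1)$-dimensional subspace then supplies $(m+1)(p-1)-1$ parameters, while the
space of $p$-tuples in $Y$ has dimension at most $pm$. The argument works because
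\begin{equation}\label{eq:count}
   (m+1)(p-1)-1\ \ge\ pm+2\qquad\text{for } p\ge m+4 .
\end{equation}

Several ingredients come from earlier work. Bounding a free $\Z_p$-space by its
dimension is the mechanism of Dold's theorem \cite{Dold}; for its use in
coincidence theorems with polyhedral targets see Volovikov \cite{Volovikov}.
Trees of parameters and their wreath product symmetry are due to Gromov
\cite{Gromov03} for $p=2$. Obstruction calculations of the kind we need appear in
Blagojevi\'c and Ziegler \cite{BZ} and, for wreath products, in Blagojevi\'c and
Sadovek \cite{BS}. In place of convex pieces we use degenerate Gaussian measures
centered on the fiber. Klartag \cite{Klartag18} produced such decompositions for
holomorphic maps by means of Eldan's stochastic localization \cite{Eldan}. Our
martingale is a discrete relative of that process whose steps are chosen
topologically.

\subsection{Plan}

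In Section~\ref{sec:hex} we turn a coloring into a map from Gaussian space to a
nerve. Section~\ref{sec:trees} contains the topology: we show that maps into an
$m$-dimensional space are constant on certain trees of $\Z_p$-orbits. In
Section~\ref{sec:waist} we read such a tree as a martingale and prove
Theorem~\ref{thm:waist}. From this we derive Theorem~\ref{thm:hex} in
Section~\ref{sec:cubes}. Finally, Section~\ref{sec:connected} gives the waist
inequality for connected components of fibers in the cube.

\section{Colorings and nerves}\label{sec:hex}

A \emph{block} in $[n]^d$ is a set $x+\{0,1\}^d$ with $x\in[n-1]^d$.

\begin{definition}[Order and nerve]
A partition $\mathcal P$ of $[n]^d$ has \emph{order at most $m$} if every block
meets at most $m+1$ of its parts. Its \emph{nerve} is the simplicial complex
whose faces are the sets of parts that meet a common block.
\end{definition}

Thus a partition of order at most $m$ has a nerve of dimension at most~$m$. Any
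two points of a block are adjacent, so a block meets at most one monochromatic
component of each color. Hence the components of a coloring with $m+1$ colors
form a partition of order at most~$m$.

\begin{example}\label{ex:upper}
The following coloring is the usual one from dimension theory. Give $x\in[n]^d$
the least color $i\in\{0,\dots,m\}$ such that none of $x_1,\dots,x_m$ is congruent
to $i$ modulo $m+1$. Along a path of color $i$, each of the first $m$ coordinates
stays in an interval of at most $m$ integers. So every component has at most
$m^m n^{d-m}$ points.
\end{example}

\begin{lemma}\label{lem:nerve}
Let $\mathcal P$ be a partition of $[n]^d$ with nerve~$Y$, and define $r>0$ by
$\gamma_1([-r,r])=1/n$. There is a continuous map $f:\R^d\to Y$ such that
\[
   \gamma\big(f^{-1}(y)+(-r,r)^d\big)\ \le\ n^{-d}\sum_{P\in\mathcal S}|P|
\]
for every face $\mathcal S$ of $Y$ and every point $y$ in its relative interior.
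\end{lemma}

\begin{proof}
Divide $\R$ into consecutive closed intervals $I_1,\dots,I_n$ of Gaussian measure
$1/n$. Among intervals of a given length the centered one has the largest
measure, so each $I_k$ has length at least $2r$. Therefore an open interval of
length $2r$ meets at most two of them, and these are consecutive.

For $P\in\mathcal P$ let $\widehat P$ be the union of the boxes
$I_{x_1}\times\dots\times I_{x_d}$ with $x\in P$. Then
$\gamma(\widehat P)=|P|/n^d$. Put
\[
   w_P(z)\ :=\ \max\{0,\ r-\dist_\infty(z,\widehat P)\}.
\]
This is positive exactly if the open cube $z+(-r,r)^d$ meets $\widehat P$. The
parts for which this happens form a nonempty set and meet a common block. Hence
the normalized weights $w_P(z)/\sum_{P'}w_{P'}(z)$ are the barycentric coordinates
of a point $f(z)\in Y$, and $f$ is continuous. If $f(z)=y$, then $z+(-r,r)^d$ is
contained in $\bigcup_{P\in\mathcal S}\widehat P$, which gives the inequality.
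\end{proof}

\section{Trees of orbits and a coincidence theorem}\label{sec:trees}

In this section $Y$ is a compact metric space of covering dimension at most~$m$,
$p$ is an odd prime, and $N$ is an even integer with $N>pm$. We write $\Z_p$
multiplicatively, with generator~$\omega$. On $V:=\C^{N/2}$ the generator acts as
multiplication by $\zeta=e^{2\pi\sqrt{-1}/p}$. On $p$-tuples, indexed modulo $p$,
it acts by $(y_i)_i\mapsto(y_{i+1})_i$.

We use the standard fact that a free $\Z_p$-complex of dimension $k$ has an
equivariant map to every $(k-1)$-connected $\Z_p$-space
\cite[Sect.~6.2]{Matousek}.

\begin{definition}[The parameter complex]
Let $D$ be the closed unit ball of $V$. The space $X$ consists of $p$ copies of
$D$ glued along their boundary sphere $S(V)$. Its points are pairs $(z,i)$ with
$z\in D$ and $i$ a residue modulo $p$, where $(z,i)=(z,j)$ if $|z|=1$. We set
\[
   \omega(z,i):=(\zeta z,i+1),\qquad \rho(z,i):=z .
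\]
\end{definition}

The action on $X$ is free, and $\rho:X\to V$ is equivariant. Give $S(V)$ its
usual cell structure, with one free orbit of cells in each dimension. Then $X$ is
a free $\Z_p$-complex of dimension~$N$. Its cellular chain complex is a truncation
of the minimal resolution for $\Z_p$; explicit chains of this type are written
out in \cite[Sect.~5]{HSSZ}. We need only the top differential. For suitably
oriented cells $e$ and $e'$ of dimensions $N$ and $N-1$,
\begin{equation}\label{eq:boundary}
   \partial e\ =\ (1+\omega+\dots+\omega^{p-1})\,e' .
\end{equation}

\begin{definition}[Trees of orbits]
The only \emph{tree of orbits} in $X^0$ is the one-point set $X^0$. For $L\ge1$,
a tree of orbits in $X^L$ is a set of the form
\[
   \Lambda\ =\ \bigcup_{i=0}^{p-1}\ \{\omega^i v\}\times\Lambda_i ,
\]
where $v\in X$ and $\Lambda_0,\dots,\Lambda_{p-1}$ are trees of orbits in
$X^{L-1}$.
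\end{definition}

\begin{remark}\label{rem:random}
Such a tree has $p^L$ elements. If $(v_1,\dots,v_L)$ is chosen uniformly from it,
then, given $v_1,\dots,v_{j-1}$, the point $v_j$ is uniformly distributed on one
$\Z_p$-orbit.
\end{remark}

\begin{theorem}[Coincidence theorem]\label{thm:coincidence}
For every $L\ge1$, every continuous map $g:X^L\to Y$ is constant on some tree of
orbits.
\end{theorem}

For the proof we parametrize the trees. Let $X_0$ be a point, $V_0=0$, $Y_0=Y$,
and let $\Gamma_0$ be the trivial group. Recursively put
\[
   X_L:=X\times X_{L-1}^{\,p},\qquad V_L:=V\times V_{L-1}^{\,p},\qquad
   Y_L:=Y_{L-1}^{\,p},\qquad \Gamma_L:=\Gamma_{L-1}^{\,p}\rtimes\Z_p .
\]
The group $\Gamma_L$ acts on all three spaces. The subgroup $\Gamma_{L-1}^{\,p}$
acts factor by factor on the $p$-th powers, and trivially on the first factors
$X$ and~$V$. The generator $\omega$ shifts the $p$-tuples and acts as above on the
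first factors. The spaces $X_L$ and $V_L$ are products of
$t:=1+p+\dots+p^{L-1}$ copies of $X$ and $V$, and $|\Gamma_L|=p^t$. Let
$\Delta_L$ be the set of constant tuples in $Y_L=Y^{p^L}$.

\begin{lemma}\label{lem:test}
There is a $\Gamma_L$-equivariant continuous map $\Phi_L:Y_L\to V_L$ with no zero
outside~$\Delta_L$.
\end{lemma}

\begin{proof}
We begin with $L=1$. As $p$ is prime, $\Z_p$ acts freely on
$Z:=Y^p\setminus\Delta_1$. The orbit space $Z/\Z_p$ is separable, metrizable and
locally homeomorphic to $Z$, so its dimension is at most $pm$. In such a space,
every open cover is refined by a cover that is the union of $pm+1$ families of
pairwise disjoint open sets. (See \cite{Engelking} for these facts.) Hence
$Z/\Z_p$ is covered by $pm+1$ open sets over each of which the covering
$Z\to Z/\Z_p$ is trivial.

A partition of unity now gives an equivariant map from $Z$ to the join of $pm+1$
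copies of $\Z_p$. This join is a free complex of dimension $pm\le N-1$, so it maps
equivariantly to the $(N-1)$-sphere $S(V)$. We multiply the composite
$Z\to S(V)$ by the distance to $\Delta_1$ in the maximum metric, and extend it by
zero. This is~$\Phi_1$.

Now let $L>1$. The subset $\Delta_{L-1}^{\,p}\subset Y_L$ is closed and invariant.
It is a copy of $Y^p$ on which $\Gamma_L$ acts through its quotient $\Z_p$. Extend
$\Phi_1$ from this subset to $Y_L$ by Tietze's theorem, and average over
$\Gamma_L$ to get an equivariant extension $\Psi:Y_L\to V$. Put
\[
   \Phi_L(y)\ :=\ \big(\Psi(y);\ \Phi_{L-1}(y_0),\dots,\Phi_{L-1}(y_{p-1})\big),
   \qquad y=(y_0,\dots,y_{p-1}).
\]
If $\Phi_L(y)=0$, then $y\in\Delta_{L-1}^{\,p}$ by induction. There $\Psi$ agrees
with $\Phi_1$, so $y\in\Delta_L$.
\end{proof}

\begin{lemma}\label{lem:zero}
Every $\Gamma_L$-equivariant continuous map $X_L\to V_L$ has a zero.
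\end{lemma}

\begin{proof}
Give $X_L$ the product cell structure. If an element of $\Gamma_L$ maps a cell to
itself, then its image in $\Z_p$ maps a cell of $X$ to itself and is therefore
trivial. By induction on $L$ the element itself is trivial. So $\Gamma_L$ permutes
the cells freely. There are $p^t=|\Gamma_L|$ cells of the top dimension $Nt$.
Hence the complex $X_L/\Gamma_L$ has exactly one top cell. It is the image of
\[
   c_L\ :=\ e\times c_{L-1}\times\dots\times c_{L-1},
\]
where $c_0$ is a point.

We claim that the cellular boundary of this cell in $X_L/\Gamma_L$ is divisible
by~$p$. Expand $\partial c_L$ by the product rule. By induction, each term that
contains $\partial c_{L-1}$ is divisible by $p$ already in the quotient by
$\Gamma_{L-1}^{\,p}$. By \eqref{eq:boundary}, the remaining term is
\[
   \sum_{i=0}^{p-1}\ \omega^i e'\times c_{L-1}\times\dots\times c_{L-1}.
\]
The generator $\omega\in\Gamma_L$ carries each summand to the next one. No sign
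occurs, because the factors it permutes have even dimension. So the $p$ summands
become equal in the quotient, and the claim follows.

Equivariant maps $X_L\to V_L$ are the sections of the vector bundle
$(X_L\times V_L)/\Gamma_L$ over $X_L/\Gamma_L$. This bundle is complex, hence
oriented, and has real rank $Nt$. Its Euler class is represented by the
obstruction cochain of any section without zeros on the $(Nt-1)$-skeleton
\cite[\S12]{MS}. Take the section that applies $\rho$ in each of the $t$ factors.
It has no zero on that skeleton, and on the top cell it is the inclusion
$D^t\subset V^t$. So the cochain has value $\pm1$ on the top cell. By the claim,
every coboundary has a value divisible by $p$ there. Thus the Euler class is
nonzero, and every section has a zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coincidence}]
A point $x=(v;x_0,\dots,x_{p-1})\in X_L$ determines the tree of orbits
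$\Lambda(x):=\bigcup_i\{\omega^iv\}\times\Lambda(x_i)$. We list the values of $g$
on this tree by the continuous map $G_g:X_L\to Y_L$, defined recursively by
\[
   G_g(v;x_0,\dots,x_{p-1})\ :=\
   \big(G_{g(\omega^iv,\,\cdot\,)}(x_i)\big)_{i=0,\dots,p-1},
\]
with $G_g=g$ for $L=0$. Replacing $(v;(x_i)_i)$ by $(\omega v;(x_{i+1})_i)$ shifts
the right-hand side by one place. Together with induction, this shows that $G_g$
is $\Gamma_L$-equivariant. By Lemma~\ref{lem:zero}, the map $\Phi_L\circ G_g$
vanishes at some~$x$. Then $G_g(x)\in\Delta_L$ by Lemma~\ref{lem:test}, which says
that $g$ is constant on $\Lambda(x)$.
\end{proof}

\section{Martingales and the waist theorem}\label{sec:waist}

Let $m$, $d$ and $f:\R^d\to Y$ be as in Theorem~\ref{thm:waist}. Fix a prime
$p\ge m+4$, and let $N$ be the even number among $pm+1$ and $pm+2$.

\begin{lemma}\label{lem:steps}
There is a continuous map $u:X\to\R^{m+1}$ such that, for all $v\in X$,
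\[
   \sum_{i=0}^{p-1}u(\omega^iv)=0
   \qquad\text{and}\qquad
   \frac1p\sum_{i=0}^{p-1}|u(\omega^iv)|^2=1 .
\]
\end{lemma}

\begin{proof}
The tuples $(u_0,\dots,u_{p-1})\in(\R^{m+1})^p$ with $\sum u_i=0$ and
$\sum|u_i|^2=p$ form a sphere that is invariant under cyclic shifts. Its dimension
is $(m+1)(p-1)-1$, which is at least $N$ by \eqref{eq:count}. So $X$ maps
equivariantly to this sphere. Let $u$ be the component with index $0$ of such a
map.
\end{proof}

\begin{remark}\label{rem:two}
This is the only place where $p$ has to be large. For $p=2$ the sphere in the
proof has dimension $m$, whereas even $S^{2m-1}$ can be mapped to an
$m$-dimensional complex without identifying any antipodal pair; see
\cite{VS}.
\end{remark}

We now approximate $\gamma$ by a mixture of Gaussian measures that are nearly
$m$-dimensional and whose centers lie in one fiber of~$f$. For symmetric matrices,
$A\le A'$ means that $A'-A$ is positive semidefinite, and
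$\lambda_1(A)\ge\dots\ge\lambda_d(A)$ are the eigenvalues of~$A$. By $\xi$ we
denote a standard Gaussian vector in $\R^d$, independent of all other random
variables.

\begin{proposition}\label{prop:mixture}
For every $0<\eta\le1$ there are a point $y_\eta\in Y$ and a random pair $(a,A)$,
taking finitely many values, where $a\in\R^d$ and $A$ is a symmetric $d\times d$
matrix, with the following properties.
\begin{enumerate}
\item[\rm(i)] Always $f(a)=y_\eta$. Moreover $\Ex|a|^2\le d$.
\item[\rm(ii)] Always $0\le A\le I$ and
   $\lambda_{m+1}(A)^{m+1}\le\binom d{m+1}\sqrt d\,\eta$.
\item[\rm(iii)] If $h:\R^d\to\R$ is smooth with compact support, and its third
   derivatives along unit vectors are bounded in absolute value by $H$, then
\[
   \big|\,\Ex\,h(a+A^{1/2}\xi)-\Ex\,h(\xi)\,\big|\ \le\ Hd\sqrt p\;\eta .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_L$ be a list of the $(m+1)$-dimensional coordinate subspaces of
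$\R^d$ in which each of them occurs at least $\eta^{-4}$ times. Let
$u_j:X\to F_j$ be the map of Lemma~\ref{lem:steps} followed by a linear isometry,
and put
\[
   Q_j(v)\ :=\ \frac1p\sum_{i=0}^{p-1}u_j(\omega^iv)\,u_j(\omega^iv)^{\mathsf T}.
\]
This matrix is positive semidefinite, has trace $1$ and range in $F_j$, and
depends only on the orbit of~$v$. For $(v_1,\dots,v_L)\in X^L$ define $a_0:=0$,
$A_0:=I$, and
\begin{align*}
   a_j\ &:=\ a_{j-1}+\eta\,A_{j-1}u_j(v_j),\\
   A_j\ &:=\ A_{j-1}-D_j,\qquad\text{where }
             D_j:=\eta^2A_{j-1}Q_j(v_j)A_{j-1}.
\end{align*}
If $0\le A_{j-1}\le I$, then $0\le D_j\le A_{j-1}^2\le A_{j-1}$. So by induction
\begin{equation}\label{eq:budget}
   I=A_0\ge A_1\ge\dots\ge A_L\ge0,\qquad
   \tr D_j\le\eta^2,\qquad \sum_{j=1}^L\tr D_j\le d .
\end{equation}

The map $f\circ a_L:X^L\to Y$ is continuous. By Theorem~\ref{thm:coincidence} it
has a constant value $y_\eta$ on some tree of orbits. Choose $(v_1,\dots,v_L)$
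uniformly from this tree, and let $(a,A):=(a_L,A_L)$.

(i) We have $f(a)=y_\eta$ by construction. Condition on $v_1,\dots,v_{j-1}$. By
Remark~\ref{rem:random} this fixes the orbit of $v_j$, and hence $D_j$ and $A_j$.
The step $z_j:=a_j-a_{j-1}$ then has mean $0$ and covariance matrix $D_j$, and
$|z_j|\le\eta\sqrt p$. So $(a_j)$ is a martingale, and
$\Ex|a|^2=\Ex\sum_j\tr D_j\le d$.

(ii) Fix an $(m+1)$-dimensional coordinate subspace~$F$. By \eqref{eq:budget}
there is an index $j$ with $F_j=F$ and $\tr D_j\le d\eta^4$, that is,
\[
   \tr\big(A_{j-1}Q_j(v_j)A_{j-1}\big)\ \le\ d\eta^2 .
\]
The matrix $Q_j(v_j)$ is a convex combination of matrices $ww^{\mathsf T}$ with
unit vectors $w\in F$. One of these vectors must satisfy
$|A_{j-1}w|\le\sqrt d\,\eta$. As $A\le A_{j-1}$, it follows that
$\langle w,Aw\rangle\le\sqrt d\,\eta$. So the principal submatrix of $A$ belonging
to $F$ has one eigenvalue at most $\sqrt d\,\eta$, and all its eigenvalues lie in
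$[0,1]$. Its determinant is therefore at most $\sqrt d\,\eta$.

The sum of these $\binom d{m+1}$ principal minors is the elementary symmetric
polynomial of degree $m+1$ in the eigenvalues of $A$. This is at least
$\lambda_1(A)\cdots\lambda_{m+1}(A)\ge\lambda_{m+1}(A)^{m+1}$.

(iii) We use Lindeberg's replacement argument. Condition again on
$v_1,\dots,v_{j-1}$, and put
\[
   \varphi(z)\ :=\ \Ex_\xi\,h\big(a_{j-1}+z+A_j^{1/2}\xi\big).
\]
The third derivatives of $\var{\varphi}$ along unit vectors are bounded by~$H$. Let $z'$
be a centered Gaussian vector with covariance matrix $D_j$. Since
$A_{j-1}=A_j+D_j$, the conditional expectations satisfy
\[
   \Ex\,h\big(a_{j-1}+A_{j-1}^{1/2}\xi\big)=\Ex\,\varphi(z'),\qquad
   \Ex\,h\big(a_j+A_j^{1/2}\xi\big)=\Ex\,\varphi(z_j).
\]
The vectors $z'$ and $z_j$ have the same first and second moments. By Taylor's
formula the two expectations differ by at most
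$\frac H6\big(\Ex|z_j|^3+\Ex|z'|^3\big)$. Here
\[
   \Ex|z_j|^3\le\eta\sqrt p\,\tr D_j,\qquad
   \Ex|z'|^3\le\big(\Ex|z'|^2\ \Ex|z'|^4\big)^{1/2}
            \le\sqrt3\,(\tr D_j)^{3/2}\le\eta\sqrt3\,\tr D_j .
\]
So the difference is at most $H\eta\sqrt p\,\tr D_j$. Take expectations, sum over
$j$, and use \eqref{eq:budget}.
\end{proof}

To pass to the limit we use Anderson's inequality \cite{Anderson}: if
$0\le A'\le A''$ and $K=-K$ is convex, then a centered Gaussian vector with
covariance $A'$ is at least as likely to lie in $K$ as one with covariance~$A''$.

\begin{proof}[Proof of Theorem~\ref{thm:waist}]
As $Y$ is compact, $y_\eta$ converges to some point $y$ along a sequence
$\eta\to0$. We consider only values of $\eta$ from this sequence.

Fix $K$, a radius $R>\sqrt d$, and $\delta>0$. Put $Z_R:=f^{-1}(y)\cap RB^d$. By
the compactness of $RB^d$ and the continuity of $f$, all small $\eta$ satisfy
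\begin{equation}\label{eq:near}
   f^{-1}(y_\eta)\cap RB^d\ \subset\ Z_R+\delta B^d .
\end{equation}
Choose a smooth function $h:\R^d\to[0,1]$ that equals $1$ on $Z_R+K+2\delta B^d$
and vanishes outside $Z_R+K+3\delta B^d$.

Let $(a,A)$ be as in Proposition~\ref{prop:mixture}. By (i), the event $|a|\le R$
has probability at least $1-d/R^2$. Fix a value of $(a,A)$ in this event. Then
$a\in Z_R+\delta B^d$ by \eqref{eq:near}. Let $E$ be spanned by orthonormal
eigenvectors for the $m$ largest eigenvalues of $A$, and write
$A^{1/2}\xi=\xi'+\xi''$ with $\xi'\in E$ and $\xi''\in E^\perp$.

The covariance matrix of $\xi'$ is at most the orthogonal projection onto~$E$. By
Anderson's inequality, $\xi'\in K$ with probability at least
$\gamma_E(K\cap E)\ge\kappa_m(K)$. The probability that $|\xi''|>\delta$ is at most
$d\,\lambda_{m+1}(A)/\delta^2$, which tends to $0$ uniformly by (ii). Hence
\[
   \Ex\,h(a+A^{1/2}\xi)\ \ge\ (1-d/R^2)\,\kappa_m(K)-o(1)
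   \qquad(\eta\to0).
\]
Since $h$ does not depend on $\eta$, property (iii) gives
\[
   \gamma\big(Z_R+K+3\delta B^d\big)\ \ge\ \Ex\,h(\xi)\ \ge\
   (1-d/R^2)\,\kappa_m(K).
\]
The set $Z_R+K$ is compact and contained in $f^{-1}(y)+K$. Letting first
$\delta\to0$ and then $R\to\infty$ proves the theorem.
\end{proof}

\section{Sections of the cube and the Hex theorem}\label{sec:cubes}

We need $\kappa_m$ for cubes. The following Gaussian version of Vaaler's theorem
is known; see Barthe, Gu\'edon, Mendelson and Naor \cite{BGMN}. For completeness we
deduce it from the Euclidean case of Theorem~\ref{thm:waist}, by the transport
argument of \cite{Klartag17,AHK}.

\begin{lemma}\label{lem:section}
For $1\le m<d$ and $r>0$ we have
$\kappa_m([-r,r]^d)\ge\gamma_1([-r,r])^m$.
\end{lemma}

\begin{proof}
Put $C:=[-r,r]^d$ and $\theta:=\gamma_1([-r,r])$. Define an odd increasing map
$T:\R\to(-r,r)$ by $\gamma_1([0,T(s)])=\theta\,\gamma_1([0,s])$ for $s\ge0$. Then
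$|T(s)|\le|s|$, and so $T'(s)=\theta\,e^{(T(s)^2-s^2)/2}\le\theta$. Applied in each
coordinate, $T$ is a $\theta$-Lipschitz map $\R^d\to C$ that carries $\gamma$ to
$\theta^{-d}\gamma|_C$.

Let $E$ be a subspace of dimension $m$, let $k:=d-m$, and let $\pi$ be the
orthogonal projection onto $E^\perp$. Theorem~\ref{thm:waist}, applied to
$\pi\circ T:\R^d\to\pi(C)$, gives a point $y$ such that for all $\varepsilon>0$
\[
   \gamma_k(\varepsilon B^k)\ \le\
   \theta^{-d}\,\gamma\{x\in C:\ |\pi x-y|\le\theta\varepsilon\}.
\]
The function $w\mapsto\gamma_E((C-w)\cap E)$ on $E^\perp$ is even, and it is
log-concave by Pr\'ekopa's theorem on marginals \cite{Prekopa}. So it is largest
at $w=0$. By Fubini's theorem the right-hand side above is at most
\[
   \theta^{-d}\,\gamma_E(C\cap E)\,(2\pi)^{-k/2}\,\theta^k\vol_k(\varepsilon B^k),
\]
where $(2\pi)^{-k/2}$ is the maximum of the Gaussian density on $E^\perp$.
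Dividing by $\gamma_k(\varepsilon B^k)$ and letting $\varepsilon\to0$, we obtain
$\gamma_E(C\cap E)\ge\theta^{d-k}=\theta^m$.
\end{proof}

\begin{theorem}[Partitions of bounded order]\label{thm:partition}
Let $n\ge2$ and $1\le m<d$. For every partition of $[n]^d$ of order at most $m$
there is a block such that the parts meeting it contain together at least
$n^{d-m}$ points.
\end{theorem}

\begin{proof}
Let $f$ and $r$ be as in Lemma~\ref{lem:nerve}. The nerve is a finite complex of
dimension at most $m$, so Theorem~\ref{thm:waist} applies to $f$ and gives a
point~$y$. Let $\mathcal S$ be the face that contains $y$ in its relative
interior. For $0<s<r$, Lemmas~\ref{lem:nerve} and~\ref{lem:section} give
\[
   n^{-d}\sum_{P\in\mathcal S}|P|\ \ge\ \gamma\big(f^{-1}(y)+[-s,s]^d\big)
   \ \ge\ \gamma_1([-s,s])^m .
\]
As $s\to r$, the right-hand side tends to $n^{-m}$. The parts in $\mathcal S$ meet
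a common block by the definition of the nerve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hex}]
The monochromatic components form a partition of order at most~$m$. By
Theorem~\ref{thm:partition}, some $m+1$ or fewer of them contain together at least
$n^{d-m}$ points. Take the largest of these.
\end{proof}

\section{Connected fibers}\label{sec:connected}

Klartag \cite{Klartag17} proved that every continuous map $[0,1]^d\to\R^m$ has a
fiber whose lower Minkowski content in dimension $d-m$ is at least~$1$. Since
Theorem~\ref{thm:waist} allows singular targets, we can apply it to the space of
components of fibers.

\begin{corollary}\label{cor:connected}
Let $1\le m<d$, and let $\psi:[0,1]^d\to\R^m$ be continuous. Then some connected
component $Z$ of some fiber of $\psi$ satisfies
\[
   \vol_d\big((Z+\varepsilon B^d)\cap[0,1]^d\big)\ \ge\
   \gamma_m\big(\sqrt{2\pi}\,\varepsilon B^m\big)
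   \qquad\text{for all }\varepsilon>0 .
\]
In particular,
$\liminf_{\varepsilon\to0}\vol_d(Z+\varepsilon B^d)/\vol_m(\varepsilon B^m)\ge1$.
\end{corollary}

\begin{proof}
By the monotone--light factorization theorem \cite[Ch.~VIII]{Whyburn}, we can
write $\psi=\ell\circ q$. Here $q$ is a continuous map onto a compact metric space
$Y$, its fibers are the components of the fibers of $\psi$, and $\ell:Y\to\R^m$ is
continuous with totally disconnected fibers. By Hurewicz's theorem, such a map on
a compact metric space does not lower dimension \cite[Sect.~1.12]{Engelking}. So
$\dim Y\le m$.

Let $\Theta:\R^d\to[0,1]^d$ apply the Gaussian distribution function in each
coordinate. It is $(2\pi)^{-1/2}$-Lipschitz and carries $\gamma$ to Lebesgue
measure. Let $y$ be given by Theorem~\ref{thm:waist} for $f:=q\circ\Theta$, and put
$Z:=q^{-1}(y)$. Then $\Theta$ maps $f^{-1}(y)+\sqrt{2\pi}\,\varepsilon B^d$ into
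$Z+\varepsilon B^d$, which proves the first inequality. The second follows because
$\gamma_m(\sqrt{2\pi}\,\varepsilon B^m)/\vol_m(\varepsilon B^m)\to1$.
\end{proof}

\begin{remark}
The constant $1$ is attained by a coordinate projection. Our martingale is
specific to Gaussian measure, and we have not proved the analogue of
Theorem~\ref{thm:waist} for the round sphere.
\end{remark}

\end{document}
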